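\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GL}{{\rm GL}_2^+(\RR)}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}
\title{Algebraic leaves of the isoperiodic foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every stratum of abelian differentials the algebraic
leaves of the isoperiodic foliation are Hurwitz spaces. They parametrize
i) coverings of a fixed torus or ii) coverings of a fixed differential
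with a single zero that are totally ramified over this zero.
\newline
We also prove that these are precisely the leaves of finite volume.
\end{abstract}
\maketitle

\section*{Introduction}

An isoperiodic deformation of a pair $(X,\omega)$, consisting of a compact
Riemann surface and a holomorphic one-form, keeps the integrals of $\omega$
along closed curves fixed and moves the zeros relative to each other.
These deformations foliate the stratum $\Omega M_g(k_1,\ldots,k_n)$ by
leaves of dimension $n-1$. The relative periods give each leaf a flat
metric and a volume. We refer to Section \ref{Not} for the definitions.

The foliation is algebraic, but its leaves rarely are. The classical
algebraic leaves are the Hurwitz spaces of coverings of a torus. One can
also start with a differential of higher genus that has only one zero,
take a covering that is totally ramified over this zero, and move the
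other branch points.

At present the following is known. McMullen (\cite{McM14}) proved that
the foliation of the principal stratum is ergodic in genus two and three.
Calsamiglia, Deroin and Francaviglia (\cite{CDF23}) determined all leaf
closures in the principal stratum in every genus; see also \cite{Ha18}.
In particular the closed leaves there consist of torus coverings.
In other strata dense leaves were found by Hooper and Weiss (\cite{HW18})
and by Ygouf (\cite{Yg20}), and Winsor (\cite{Wi21}, \cite{Wi26}) has
taken several steps towards a classification of leaf closures. The closed
leaves in his list of possibilities in \cite{Wi21} consist of branched
coverings. To our knowledge it has remained open whether a stratum can
contain an algebraic leaf of any other kind. We show that it cannot:

{\bf Theorem \ref{main}:} A leaf in a stratum with at least two zeros is
algebraic if and only if it has finite volume, and this happens if and only
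if it is one of the Hurwitz spaces just described.

There is no restriction on the genus, on the connected component or on the
periods. We do not prove that a leaf which is only assumed to be
topologically closed has finite volume.

The proof has four steps.
\begin{itemize}
\item[i)] Using the $\GL$-action we pass to a leaf on which every surface is
a union of horizontal cylinders and which is otherwise generic
(Thm.~\ref{periodic}). We call a zero a {\em junction} if it touches
cylinders of incommensurable widths.
\item[ii)] Triple cup products on the universal curve attach constants to
the zeros. They can be computed from any one cylinder decomposition, and
they force some zeros to be junctions all over the leaf
(Thm.~\ref{perm}).
\item[iii)] We let two such zeros collide and rotate them around each
other. This leads to a contradiction (Prop.~\ref{atmostone} and Section
\ref{collision}). Hence there is only one junction.
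\item[iv)] With only one junction, the cylinders whose widths lie in a fixed
commensurability class define a closed one-form on the universal curve.
The theorem of Castelnuovo and de Franchis then provides the covering.
\end{itemize}

Cylinder decompositions have been followed along leaves by Hooper and Weiss
(\cite{HW18}) and by Apisa (\cite{Ap19}). That incommensurable twists
prevent a leaf from being closed is the mechanism of Ygouf's criterion
(\cite{Yg20}). Computing a global invariant of the zeros on the dual graph
of a cylinder decomposition is a technique from \cite{Mo08}, where the
invariant is a torsion order.

The theorem also tells us where the second kind of leaf occurs:

{\bf Corollary \ref{strata}:} For $n\geq 2$ the stratum
$\Omega M_g(k_1,\ldots,k_n)$ contains an algebraic leaf with non-discrete
periods if and only if there are an index $i$ and integers $d$ and $h\geq 2$
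with $k_i+1=d(2h-1)$ and $k_j<d$ for all $j\neq i$.

\section{Notation}\label{Not}

\noindent{\bf Strata and leaves}\newline
Throughout $n\geq 2$. We pass to the finite cover of the stratum on which
the zeros are labelled and a level-$3$-structure is chosen. This affects
none of the statements and provides a universal curve. We write $\Sigma$
for the set of zeros and often $X$ for $(X,\omega)$.

After choosing a {\em base zero} $p$, the integrals
$s_q=x_q+iy_q=\int_p^q\omega$ for $q\neq p$ are local coordinates on a leaf,
well defined up to translation. They define the flat metric and the volume.
The volume does not depend on $p$. A zero can be moved along a straight line
as long as no saddle connection joining it to another zero shrinks to a
point (see \cite{BSW22}). The group $\GL$ maps leaves to leaves.

\medskip
\noindent{\bf Cylinders}\newline
We call $X$ {\em periodic} if it is a union of horizontal cylinders $C_j$.
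We denote their core curves, widths and heights by $\gamma_j$, $c_j$ and
$h_j$. The {\em type} of $C_j$ is the line $\QQ c_j\subset\RR$. The class
$\gamma_j^*$ counts upward crossings of $C_j$, so that
$\im\omega=\sum h_j\gamma_j^*$ and
$\langle\xi,\gamma_j^*\rangle=\xi(\gamma_j)$. The {\em twist} by a real
vector $(\mu_j)$ shifts the top of $C_j$ by $\mu_jc_j$ against its bottom.
It adds $\sum\mu_jc_j\gamma_j^*$ to the periods. A given translation surface
arises from only boundedly many choices of heights and of twists modulo
$\ZZ$, the bound depending on $g$.

The {\em spine} of $X$ is the union of the horizontal saddle connections.
The {\em dual graph} has a vertex for each component of the spine and an
edge, directed upwards, for each cylinder. The widths form a positive flow
on this graph, so every edge lies on a directed simple cycle. A periodic
surface is {\em stable} if each component of the spine contains only one
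zero. The vertex set is then $\Sigma$. For $R\in\RR^\Sigma$ let $\partial_jR$
be the value at the top of $C_j$ minus the value at the bottom. Moving the
zeros by $R$ is the twist by $(\partial_jR/c_j)$, and moving them by $iR$
adds $\partial_jR$ to $h_j$.

Near the spine of a periodic surface $\im\omega$ has a primitive $y$ that
vanishes on the spine. A small motion of the zeros only changes the levels of
$y$ on which they lie. Hence the periodic surfaces are open in every leaf,
and the unstable ones among them lie locally on finitely many real
hyperplanes. A {\em cell} is a connected component of the set of stable
surfaces in a leaf.

\medskip
\noindent{\bf Affine invariant submanifolds}\newline
A closed $\GL$-invariant subset of a stratum is a finite union of affine
invariant submanifolds, i.e.\ of properly immersed connected manifolds that
are given by real linear equations in period coordinates. There are countably
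many of these (\cite{EMM15}). Let $\cM$ be one of them and let
$V\subset H^1(X,\RR)$ be the image of its real tangent space. We use the
following facts.

(A) The space $V$ is symplectic, say of dimension $2r$, and it is defined over
a totally real number field $K$, the field of definition of $\cM$. Its
conjugates $V^\sigma$ for $\sigma:K\to\RR$ are flat and are Hodge
substructures. Their sum $H_0$ is direct and defined over $\QQ$. Moreover
$\cM$ is algebraic (\cite{AEM17}, \cite{Wr14}, \cite{Fi16a}, \cite{Fi16b}).

(B) Two horizontal cylinders on a periodic $X\in\cM$ are {\em equivalent} if
their core curves are proportional as functionals on $V$. For an equivalence
class $\cC$ let $M_\cC$ be the space of twists supported on $\cC$ that are
tangent to $\cM$. It is defined over $\QQ$ and contains the vector of moduli
$(h_j/c_j)_{j\in\cC}$. The field generated by the ratios $c_j/c_k$ contains
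$K$. On some periodic surface in $\cM$ the core curves span a subspace of
$V^*$ of dimension $r$ (\cite{Wr15} Cor.~3.4, Lemma 4.11, Thm.~1.9 and
Thm.~1.10).

(C) For fixed $\cM$ there are only finitely many possibilities for the ratios
of widths within an equivalence class and for the space $M_\cC$. This is the
cylinder finiteness theorem (\cite{MW17} Thm.~1.4 and Section 5).

For $\mu\in M_\cC$, $\xi\in V$ and any $k\in\cC$ we have
$$\Big\langle\xi,\sum\mu_jc_j\gamma_j^*\Big\rangle=
\Big(\sum\mu_jc_j^2\Big)\,\xi(\gamma_k)/c_k.$$
So the absolute cohomology classes of the twists in $M_\cC$ fill a line
$L_\cC\subset V$. This line is dual to $\gamma_k$ and hence defined over $K$.
The class of $\mu$ vanishes if and only if $\sum\mu_jc_j^2=0$.

\medskip
\noindent{\bf The universal curve over an algebraic leaf}\newline
Suppose that a leaf $\cL$ is algebraic, i.e.\ a subvariety of the stratum.
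Let $\pi:\cX\to\cL$ be the universal curve and let $H\subset H^1(X)$ be the
invariants of its monodromy. The zeros are sections of $\pi$. Each $\xi\in H$
extends to a unique class $\tilde\xi\in H^1(\cX)$ that vanishes on the section
given by the base zero $p$. Let $\iota_q\xi\in H^1(\cL)$ be the restriction of
$\tilde\xi$ to the section $q$.

By \cite{De71} the space $H$ is a Hodge substructure, and
$\xi\mapsto\tilde\xi$ and $\iota_q$ are morphisms of mixed Hodge structures.
In particular $\tilde\omega$ and $\iota_q\omega=ds_q$ are holomorphic
one-forms on smooth compactifications of $\cX$ and $\cL$. Consequently
{\em an algebraic leaf has finite volume}, and the classes of the $dy_q$ are
linearly independent.

\section{Periodic leaves}\label{persec}

In this section and in Sections \ref{juncsec} and \ref{collision} we assume:
\begin{equation}\label{hyp}
\text{$\cM$ is a union of leaves of finite volume, and $r\geq 2$ or
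$K\neq\QQ$.}
\end{equation}
We choose a periodic surface $(X^0,\omega^0)\in\cM$ with three properties.
\begin{itemize}
\item[(G1)] The class $\im\omega^0$ lies in no subspace of $V$ of dimension
less than $r$ that is defined over $K$.
\item[(G2)] The class $\re\omega^0$ lies in no proper subspace of $V$ defined
over the countable field $F$ generated by $K$ and the periods of
$\im\omega^0$.
\item[(G3)] The $\GL$-orbit of $X^0$ is dense in $\cM$.
\end{itemize}
To find it, take a periodic surface on which the lines $L_\cC$ span a space of
dimension $r$. Stretching the equivalence classes by generic factors gives
(G1). Now deform the real parts of the periods within $\cM$. The surface stays
periodic, and (G2) and (G3) fail only on countably many proper affine
subspaces.

Let $\cL$ be the leaf through $X^0$. By (G2) two rational cycles with the same
$\omega^0$-period agree as functionals on $V$, and hence on $H_0$. It follows
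that the monodromy of $\cL$ is trivial on $H_0$, and that cylinders of the same
type on a surface in $\cL$ are equivalent.

\begin{Lemma}\label{cycles}
On a stable surface in $\cL$ all cylinders on a simple cycle of the dual graph
have the same type.
\end{Lemma}

{\bf Proof:} The cell of the surface has finite volume. Hence the space of
twists $\{(\partial_jR/c_j):R\in\RR^\Sigma\}$ contains a lattice of integer
vectors, i.e.\ it is defined over $\QQ$. A simple cycle gives an equation
$\sum\pm c_j\mu_j=0$ of minimal support for this space. Such an equation is
rational up to a scalar. \hfill$\Box$

\begin{Lemma}\label{classes}
A stable surface in $\cL$ has exactly $r$ equivalence classes, their lines
$L_\cC$ are independent, and at least two types occur. The lines $L_\cC$ and
the areas of the equivalence classes are locally constant on the set of
periodic surfaces in $\cL$.
\end{Lemma}

{\bf Proof:} On any periodic surface $\im\omega$ is the sum of the vectors
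$\eta_\cC=\sum_{j\in\cC}h_j\gamma_j^*\in L_\cC$. By (G1) there are at least
$r$ classes. On a stable surface each class $\cC$ contains a directed cycle by
Lemma \ref{cycles}. A closed curve following this cycle pairs positively with
$\eta_\cC$ and to zero with the other $\eta_{\cC'}$. So the lines are
independent. They span an isotropic subspace of $V$, hence there are exactly
$r$ of them. If only one type occurred we would have $r=1$ and, by (B),
$K=\QQ$.

The cylinders of a periodic surface persist on the nearby stable surfaces.
Hence all these surfaces have the same $r$ lines. The lines determine the
summands $\eta_\cC$ of $\im\omega$ and the areas
$\langle\re\omega,\eta_\cC\rangle$. \hfill$\Box$

\begin{Thm}\label{periodic}
Every surface in $\cL$ is periodic, and $\cL$ has finitely many cells.
\end{Thm}

{\bf Proof:} Let $\cL'$ be the component of the set of periodic surfaces in
$\cL$ that contains $X^0$, and consider a cell in $\cL'$. The twists
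$(\partial_jR/c_j)$ are those with trivial absolute class. By Lemma
\ref{cycles} this space splits according to the equivalence classes. As $\cM$
is a union of leaves, the summand belonging to $\cC$ is
$M^0_\cC=\{\mu\in M_\cC:\sum\mu_jc_j^2=0\}$. Thus, if we forget the level
structure, the cell is parametrized with bounded multiplicity by the product
over all $\cC$ of
$$M^0_\cC/(M^0_\cC\cap\ZZ^\cC)\ \times\
\Big\{m\in M_\cC:\ m_j>0,\ \sum m_jc_j^2={\rm area}(\cC)\Big\}.$$
Here $m$ is the vector of moduli. If all widths in $\cC$ are multiplied by
$t$, the first factor is scaled by $t$ in the coordinates $s_q$ and the second
by $t^{-1}$. So the volume of the product depends only on the dual graph, its
partition into classes, the ratios of widths within the classes, the spaces
$M_\cC$ and the areas. By (C) and Lemma \ref{classes} it takes finitely many
values. Since $\cL$ has finite volume, $\cL'$ contains finitely many cells.

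In particular the widths are bounded on $\cL'$. A limit of periodic surfaces
with bounded widths is periodic. Hence $\cL'$ is closed as well as open, and
$\cL'=\cL$. \hfill$\Box$

\begin{Cor}\label{cutoff}
There are compactly supported Lipschitz functions $\chi_\nu:\cL\to[0,1]$ that
tend to $1$ pointwise and satisfy $\int|d\chi_\nu|^2\to0$. For every
$A\in\GL$ the leaf $A\cL$ is algebraic.
\end{Cor}

{\bf Proof:} Let $\ell(X)$ be the length of a shortest saddle connection
between distinct zeros. This is a Lipschitz function on $\cL$. The set
$\{\ell\geq\varepsilon\}$ is complete, and it is totally bounded by
Thm.~\ref{periodic}. Hence it is compact.

The total height of a directed cycle is constant on each cell. So for small
$\varepsilon$ a saddle connection of length less than $\varepsilon$ crosses
fewer than $n$ cylinders. If the twists are kept in a compact fundamental
domain, such saddle connections represent only finitely many relative homology
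classes. The period of each class joining distinct zeros has the form
$s_q-s_{q'}+{\rm const}$. Therefore $\{\ell<\varepsilon\}$ has volume
$O(\varepsilon^2)$. The function $\log(\ell/\varepsilon^2)/\log(1/\varepsilon)$,
truncated to $[0,1]$, then has energy $O(1/\log(1/\varepsilon))$. This proves
the first claim.

For a bounded harmonic function $f$, integration by parts gives
$\int\chi_\nu^2|df|^2\leq4\sup|f|^2\int|d\chi_\nu|^2$, so $f$ is constant.
The same holds on $A\cL$, which is bi-Lipschitz equivalent to $\cL$. The
monodromy on $H_0$ is trivial and the Siegel upper half space is isomorphic to
a bounded domain. Hence the Hodge structure $H_0$ is constant along $A\cL$.

Consider the algebraic map on $\cM$ that sends a surface to the polarized
abelian variety defined by $H_0$, together with the one-form induced by
$\omega$. It is constant on $A\cL$, and along its fibres the absolute periods
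are locally constant. So $A\cL$ is a connected component of a fibre.
\hfill$\Box$

\section{Junctions}\label{juncsec}

A zero of a stable surface is a {\em junction} if it lies on the boundary of
cylinders of two different types. We call $q\in\Sigma$ {\em permanent} if it is
a junction on every stable surface in $\cL$.

\begin{Thm}\label{perm}
Let $p\in\Sigma$. If some stable surface in $\cL$ has a junction different
from $p$, then there is a permanent zero different from $p$.
\end{Thm}

We take $p$ as the base zero. Let $\Theta\in\Lambda^2V$ be the bivector
inverse to the symplectic form. It is defined over $K$. Its conjugates
$\Theta^\sigma$ have Hodge type $(1,1)$ at every point of $\cM$, and their span
is defined over $\QQ$. For $\theta$ in this span we use integration over the
fibre to define
$$\Psi_\theta:H_0\to H^1(\cL),\qquad
\Psi_\theta(\xi)=\pi_*(\tilde\theta\wedge\tilde\xi).$$
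The next lemma rests on the fact that only tautological classes have Hodge
norms growing at the maximal rate. For curves this goes back to \cite{Fo02};
compare also \cite{Mo06}.

\begin{Lemma}\label{const}
There are real numbers $\rho_q^{\sigma\tau}$ such that
$\Psi_{\Theta^\sigma}=\sum_{q\neq p}\rho_q^{\sigma\tau}\iota_q$ on $V^\tau$,
for all embeddings $\sigma,\tau$ of $K$.
\end{Lemma}

{\bf Proof:} By linearity it suffices to treat $\Psi=\Psi_\theta$ with
$\theta$ rational. We use $g_t={\rm diag}(e^t,e^{-t})$ to identify $\cL$ with
the algebraic leaf $g_t\cL$. This preserves $\Psi$ and the K\"ahler form
$\Omega=\sum dx_q\wedge dy_q$. On each of these leaves $\Psi$ is a morphism of
mixed Hodge structures. Hence the class
$$e^t\Psi(\re\omega)+ie^{-t}\Psi(\im\omega)$$
is represented by a one-form $\psi_t$ that is holomorphic on a
compactification of $g_t\cL$. In particular $\psi_t$ is closed and square
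integrable.

If $df$ is square integrable and $\beta$ is a closed square integrable form of
complementary degree, then $\int_\cL df\wedge\beta=0$. To see this, truncate
$f$ to a bounded function and multiply by $\chi_\nu$. This has two
consequences. First, $\re\psi_t$ has the least norm in its class with respect
to the metric of $g_t\cL$. Second, the square of this norm is
$$\frac{1}{(n-2)!}\int\re\psi_t\wedge\im\psi_t\wedge\Omega^{n-2}$$
and does not depend on $t$. Write $\re\psi_0=\sum(a_qdx_q+b_qdy_q)$. Comparing
$\re\psi_t$ with $e^t\re\psi_0$ we obtain
$$\|a\|^2+\|b\|^2\leq\|a\|^2+e^{4t}\|b\|^2.$$
For $t<0$ this gives $b=0$. So the coefficients of $\psi_0$ are holomorphic and
real, and $\psi_0=\sum\rho_qds_q$ with real constants $\rho_q$.

The equation $\Psi(\im\omega)=\sum\rho_q\iota_q(\im\omega)$ determines the
$\rho_q$ and shows that they lie in $F$. The map $\Psi-\sum\rho_q\iota_q$ also
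kills $\re\omega$, so it vanishes on $V$ by (G2). The maps $\iota_q|_V$ are
independent and, like $\Psi|_V$, defined over $K$. Hence $\rho_q\in K$, and we
may conjugate the identity by $\tau$. \hfill$\Box$

\begin{Lemma}\label{triple}
Let $X\in\cL$ be stable and let $Q\subset\Sigma\smallsetminus\{p\}$ be
non-empty. Suppose that all cylinders joining $Q$ to its complement have the
same type $a$. Then $\sum_{q\in Q}\rho_q^{\sigma\tau}=0$ for all $\sigma,\tau$
if and only if all cylinders touching $Q$ have type $a$.
\end{Lemma}

{\bf Proof:} Let $\gamma$ be a core curve of type $a$ and length $c$. For a
suitable integer $N>0$, moving the zeros in $Q$ horizontally by $Nc$ describes
a closed loop $\lambda$ in $\cL$. For $\xi\in H_0$ we have
\begin{equation}\label{loop}
\iota_q\xi(\lambda)=N\xi(\gamma)\ \text{ if }q\in Q,\qquad
\iota_q\xi(\lambda)=0\ \text{ if }q\notin Q.
\end{equation}
Indeed these are rational linear conditions on $\xi$ that hold for
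$\re\omega$, so (G2) applies.

Number the equivalence classes $\cC_1,\ldots,\cC_r$ so that $\gamma$ belongs to
$\cC_1$. By Lemma \ref{classes} there are classes $\xi_k\in V$, defined over
$K$, that vanish on the core curves outside $\cC_k$ and take non-zero values
$z_j=\xi_k(\gamma_j)$ for $j\in\cC_k$. We normalize $\xi_1(\gamma)=1$. Then
$C_j$ has type $a$ if and only if $j\in\cC_1$ and $z_j\in\QQ$. Choose a positive
rational vector $(\mu_j)$ in each $M_{\cC_k}$ and put
$$\eta_k=\sum_{j\in\cC_k}\mu_jz_j\gamma_j^*\in V,\qquad
A_k=\langle\xi_k,\eta_k\rangle=\sum_{j\in\cC_k}\mu_jz_j^2.$$
The numbers $A_k$ are totally positive. After adding $K$-linear combinations of
the $\eta_l$ we may assume that the $\xi_k$ are pairwise orthogonal. Then
$\Theta=\sum_k\xi_k\wedge\eta_k/A_k$.

In the three-manifold lying over $\lambda$ the curve $\gamma_j$ sweeps out a
torus $T_j$ that is disjoint from the section $p$. So $\tilde\eta_k$ is
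Poincar\'e dual there to $\sum_{j\in\cC_k}\mu_jz_jT_j$. The homology of $T_j$ is
generated by $\gamma_j$ and by a curve homotopic to the loop traced by the zero
at the bottom of $C_j$. Let $u_j=1$ if this zero is in $Q$ and $u_j=0$
otherwise. By (\ref{loop}),
$$(\tilde\xi\wedge\tilde\xi')(T_j)=
\pm Nu_j\big(\xi(\gamma_j)\xi'(\gamma)-\xi'(\gamma_j)\xi(\gamma)\big)$$
with a sign independent of $j$. We evaluate $\Psi_{\Theta^\sigma}(\xi_1^\tau)$
on $\lambda$, once by this formula and once by Lemma \ref{const}. The result is
$$\pm\sum_{q\in Q}\rho_q^{\sigma\tau}=
\frac1{A_1^\sigma}\sum_{j\in\cC_1}u_j\mu_jz_j^\sigma(z_j^\sigma-z_j^\tau)
+\sum_{k\geq2}\frac1{A_k^\sigma}\sum_{j\in\cC_k}u_j\mu_j(z_j^\sigma)^2.$$
Cylinders of type $a$ do not contribute. This proves one implication.

For the other, multiply by $A_1^\sigma$ and sum over $\sigma$ and $\tau$. The
first term becomes
$\frac12\sum_{j\in\cC_1}u_j\mu_j\sum_{\sigma,\tau}(z_j^\sigma-z_j^\tau)^2$.
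Now all contributions are non-negative. A cylinder of type different from $a$
that touches $Q$ has both ends in $Q$, so its contribution is positive.
\hfill$\Box$

\medskip
{\bf Proof of Thm.~\ref{perm}:} If $q\neq p$ is not permanent, then Lemma
\ref{triple} with $Q=\{q\}$, on a surface where $q$ is not a junction, shows
that all $\rho_q^{\sigma\tau}$ vanish.

Now let $q\neq p$ be a junction on some stable surface. Remove $q$ from the
dual graph and let $Q$ consist of all zeros outside the component containing
$p$. The edges leaving $Q$ are attached to $q$, and any two of them lie on a
simple cycle. So they have the same type. Some cylinder at $q$ has a different
type. By Lemma \ref{triple} some $\rho_{q'}^{\sigma\tau}$ with $q'\in Q$ is
non-zero, and $q'$ is permanent. \hfill$\Box$

\section{Algebraic leaves in $\Omega M_g(k_1,\ldots,k_n)$}

We can now state the main result in full.

\begin{Thm}\label{main}
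For a leaf of the isoperiodic foliation of $\Omega M_g(k_1,\ldots,k_n)$ with
$n\geq2$ the following are equivalent.
\begin{itemize}
\item[i)] The leaf is algebraic.
\item[ii)] The leaf has finite volume.
\item[iii)] There is a pair $(Y,\omega_Y)$ such that every $(X,\omega)$ in the
leaf admits a holomorphic map $f:X\to Y$ with $\omega=f^*\omega_Y$. Here either
$Y$ is a torus, or $\omega_Y$ has a single zero and $f$ is totally ramified
over it.
\end{itemize}
\end{Thm}

The remaining ingredient is the following statement. Its proof uses only flat
geometry and occupies the next section.

\begin{Prop}\label{atmostone}
In the situation of Section \ref{persec} at most one zero is permanent.
\end{Prop}

\begin{Cor}\label{cover}
In the situation of Section \ref{persec} the leaf $\cL$ satisfies condition
{\rm iii)} with $Y$ of genus at least two.
\end{Cor}

{\bf Proof:} Every stable surface has a junction, since two types occur. By
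Thm.~\ref{perm}, applied with any other zero as base, there is a permanent zero
$p$. By the same theorem and Prop.~\ref{atmostone}, $p$ is the only junction on
every stable surface. We take $p$ as the base zero.

Fix a type $a$ that occurs. Let $\alpha$ be the bounded measurable one-form on
$\cX$ that equals $\im\tilde\omega$ on the cylinders of type $a$ and zero
elsewhere.

{\em Claim:} The current $\alpha$ is closed.\newline
This is clear near an interior point of a cylinder, since cylinders persist.
Over a cell, a horizontal saddle connection between cylinders of different
types is a loop at $p$. It sweeps out a real hypersurface on which
$\im\tilde\omega$ restricts to zero, so $\alpha$ is closed across it. There
remain the zeros and the spines of unstable surfaces. They form a locally
finite union of pieces of real codimension at least two, and such a set is
removable for bounded closed one-forms.

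Local primitives of $\alpha$ are Lipschitz. They are locally constant along the
section $p$, first over the cells and then everywhere by continuity. On a
stable fibre they define the class $\eta=\sum h_j\gamma_j^*$, the sum running
over the cylinders of type $a$. Hence $\eta\in H$ and $[\alpha]=\tilde\eta$.
Write $\eta=\im\omega'$ with $\omega'\in H^{1,0}$. The class $\eta$ vanishes on
the core curves. It agrees with $\im\omega$ on a closed curve following a
directed cycle of type $a$, and it vanishes on one following a directed cycle of
another type. So $\omega'$ is not proportional to $\omega$.

Since $\alpha\wedge\im\tilde\omega=0$, the element $\im\omega'\wedge\im\omega$
lies in the kernel of $\Lambda^2H\to H^2(\cX)$. This kernel is a Hodge
substructure, so it contains $\omega'\wedge\omega$. Holomorphic forms on a smooth
compactification $\overline\cX$ inject into the cohomology of $\cX$
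(\cite{De71} Section 3.2). Hence $\tilde\omega'\wedge\tilde\omega=0$ as a form.
By the theorem of Castelnuovo and de Franchis (see \cite{Ca91} for arbitrary
dimension), two independent holomorphic one-forms with vanishing wedge product
are pulled back from a curve of genus at least two. We obtain
$f:\overline\cX\to Y$ with $\tilde\omega=f^*\omega_Y$.

The restriction of $f$ to each fibre is a covering of translation surfaces. At
a point over a zero of $\omega_Y$ the form $\tilde\omega$ vanishes. On a section
$q\neq p$ it restricts to $ds_q$, which vanishes nowhere. So $p$ is the only
point of the fibre over the zeros of $\omega_Y$. \hfill$\Box$

\medskip
{\bf Proof of Thm.~\ref{main}:} Suppose one surface admits a covering as in
iii). Isoperiodic deformations just move ramification points over regular
points of $Y$. The coverings of this kind of a fixed $(Y,\omega_Y)$ and of a
fixed degree form a closed subvariety of the stratum, on which the absolute
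periods are locally constant. So the leaf of the surface is a component of this
subvariety. Thus iii) may be checked on one surface, and it implies i). We saw
in Section \ref{Not} that i) implies ii).

Let now $\cL_1$ be a leaf of finite volume. The volume of the leaf through $X$,
divided by ${\rm area}(X)^{n-1}$, is $\GL$-invariant. It is lower
semicontinuous in $X$, because finitely many disjoint closed balls in a leaf can
be transported to all nearby leaves. So it is finite on the closure of
$\GL\cdot\cL_1$. One of the affine invariant submanifolds making up this closure
has a local branch containing an open subset of $\cL_1$. We call it $\cM$. Its
tangent spaces contain all isoperiodic directions, so it is a union of leaves
and contains $\cL_1$.

If $r=1$ and $K=\QQ$, the absolute periods form a lattice $\Lambda$, and iii)
holds with $Y=\CC/\Lambda$. Otherwise (\ref{hyp}) holds. Consider the set of all
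surfaces that cover some differential of genus at least two with a single zero
and are totally ramified over it. This set is $\GL$-invariant. It is closed,
since the degrees are bounded and the targets cannot degenerate while the
sources converge. By Cor.~\ref{cover} it contains $X^0$. By (G3) it contains
$\cM$, and hence $\cL_1$. \hfill$\Box$

\begin{Cor}\label{strata}
For $n\geq2$ the stratum $\Omega M_g(k_1,\ldots,k_n)$ contains an algebraic leaf
with non-discrete periods if and only if there are an index $i$ and integers $d$
and $h\geq2$ with $k_i+1=d(2h-1)$ and $k_j<d$ for all $j\neq i$.
\end{Cor}

{\bf Proof:} The condition is necessary by Thm.~\ref{main}, with $d=\deg f$ and
$h$ the genus of $Y$. Conversely, take $(Y,\omega_Y)\in\Omega M_h(2h-2)$ with
non-discrete periods. Prescribe a $d$-cycle over the zero and, for each
$j\neq i$, a $(k_j+1)$-cycle over a further point. The total ramification
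$2g-2-d(2h-2)$ is even. Over a surface of positive genus all such branching data
are realized by a connected covering (\cite{EKS84}). \hfill$\Box$

\section{Proof of Prop.~\ref{atmostone}}\label{collision}

Suppose that $p\neq q$ are both permanent. We give $p$ the {\em colour} $0$ and
$q$ the colour $1$. A {\em wall surface} is a surface in $\cL$ on which one
component $G$ of the spine contains exactly the zeros $p$ and $q$, while every
other component contains one zero.

Wall surfaces exist. Take any surface in $\cL$, a short horizontal segment $I$
issuing from $p$, and a direction without saddle connections. The flow in this
direction is minimal. Slit the surface along initial segments of equal length of
all outgoing separatrices at $q$, stopping when the first of them reaches $I$.
Regluing the slits moves $q$ to their tips, so that $p$ and $q$ are joined by a
horizontal saddle connection. A small generic motion of the other zeros now
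gives a wall surface.

\medskip
\noindent{\bf Branches.}\newline
Let $X$ be a wall surface. Moving $q$ by $\pm i\varepsilon$, where $\varepsilon$
is small compared with the heights, gives stable surfaces $X^\pm$. Their
cylinders are those of $X$ together with at least one {\em new} cylinder. The new
cylinders have height $\varepsilon$ and join $p$ to $q$. By Lemma \ref{cycles}
they have a common type $w^\pm$.

A {\em branch} is a component of $X\smallsetminus G$. Two cylinders of a branch
that are adjacent to $G$ lie on a simple cycle of the dual graph of $X^\pm$,
possibly closed up by a new cylinder. So they have the same type, the
{\em type of the branch}. A branch is {\em passive} on $X^\pm$ if its type
differs from $w^\pm$. By Lemma \ref{cycles} a passive branch is attached to only
one of $p$ and $q$ on $X^\pm$, and we give it the colour of this zero. Since $p$
and $q$ are junctions, {\em there are passive branches of both colours.}

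For each branch, the part of its boundary along which it lies above $G$ has the
same length as the part along which it lies below $G$. This is Stokes' theorem
for $\re\omega$. Let $B_\beta^+$ and $B_\beta^-$ be the branches above and below
a saddle connection $\beta\subset G$. Then for every function $u$ on the set of
branches
\begin{equation}\label{flux}
\sum_{\beta\subset G}|\beta|\,\big(u(B^+_\beta)-u(B^-_\beta)\big)=0.
\end{equation}

\medskip
\noindent{\bf Collisions.}\newline
A boundary circle of a cylinder that contains both zeros passes from $p$ to $q$
and also from $q$ to $p$. So if we move $q$ horizontally in either direction,
some saddle connections shrink to a point after finite time. We call this a
{\em collision} and stop shortly before it. Exchanging the names of $p$ and $q$
if necessary, the shrinking saddle connections have length $\delta$, with $p$ at
their left and $q$ at their right end. We call them {\em short} and the other
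saddle connections in $G$ {\em long}. Two branches are {\em neighbours} if they
lie on the two sides of a long saddle connection.

On a boundary circle along $G$, consecutive long saddle connections are
separated by a zero or by a single short saddle connection. At each such place
take the flat coordinate $z$ with $z(p)=0$ and $z(q)=\delta$, and the half disc
$|z|\leq\varrho$ in the cylinder. Here $\varrho$ is small compared with the
heights and the long saddle connections, and $\delta\ll\varrho$. The half discs
glue to a branched covering $D$ of the disc $|z|\leq\varrho$.

Each circle of $\partial D$ is divided into semicircles, which we call
{\em sectors} and regard as attached to the outside of $D$. On each circle we
index them periodically by $i\in\ZZ$, so that sector $i$ is
$i\pi\leq\arg z\leq(i+1)\pi$. Even sectors lie above $G$ and odd sectors below
it, and every branch has sectors of both parities. Consecutive sectors belong to
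neighbours. Conversely, looking at the two ends of a long saddle connection, we
see:
\begin{itemize}
\item[(N)] If $B$ and $B'$ are neighbours, taken in either order, then on some
circle there are consecutive sectors $i$ in $B$ and $i+1$ in $B'$.
\end{itemize}

The {\em prong} $m$ is the radial segment in $D$ that starts on the circle at
$\arg z=m\pi$ and ends at the first zero it meets. Let $v(m)$ be the colour of
this zero. Since $q$ lies to the right of $p$,
\begin{equation}\label{zigzag}
(-1)^m\big(v(m)-v(m\pm1)\big)\geq0.
\end{equation}

Cut out $D$, rotate it by an angle $\vartheta\in\RR$ and glue it back. This is an
isoperiodic deformation that moves $q$ to $\delta\exp(i\vartheta)$. For
$\vartheta\in\pi\ZZ$ we obtain wall surfaces, all with the same branches. We
refer to $\vartheta=(e+\frac12)\pi$, for $e\in\ZZ$, as {\em time} $e$. At time
$e$ the surface is stable. Let $w_e$ be the type of its new cylinders and let
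$u_e(B)$ be the colour of a passive branch $B$. These data do not depend on
$\delta$, and the sequence $(w_e)$ is periodic.

At time $e$ the prong $i-e$ is vertical and starts in the middle of sector $i$.
We say that sector $i$ {\em sees} the colour $v(i-e)$. Thus sector $i+1$ sees at
time $e+1$ what sector $i$ saw at time $e$.

At time $e$ the zero of colour $u$ lies at the level $y=(-1)^e\delta u$. Suppose
that sector $i$ belongs to a passive branch $B$. The boundary of the
corresponding cylinder lies at the level $(-1)^e\delta u_e(B)$, and the end of
the prong is not in the interior of the cylinder. Hence
\begin{equation}\label{sees}
(-1)^{i-e}\big(u_e(B)-v(i-e)\big)\geq0.
\end{equation}
If both sides of a long saddle connection $\beta$ are passive, (\ref{zigzag})
and (\ref{sees}) give
\begin{equation}\label{updown}
(-1)^e\big(u_e(B^+_\beta)-u_e(B^-_\beta)\big)\geq0.
\end{equation}

\begin{Lemma}\label{twice}
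If a branch $B$ is passive at the times $e$ and $e+1$, then
$u_e(B)=u_{e+1}(B)$, and all its sectors see this colour at both times. No
branch is passive at all times. The sequence $(w_e)$ is not constant.
\end{Lemma}

{\bf Proof:} For a sector $i$ of $B$ with $i-e$ even, (\ref{zigzag}) and
(\ref{sees}) give
$$u_e(B)\geq v(i-e)\geq v(i-e-1)\geq u_{e+1}(B).$$
For $i-e$ odd all inequalities are reversed. Both parities occur, so equality
holds throughout.

If $B$ were always passive, all prongs of a circle meeting $B$ would have the
same colour. None of the half discs along this circle would contain a short
saddle connection. The circle would then be the full link of a zero that is not
an endpoint of a short saddle connection. But both $p$ and $q$ are such
endpoints. The last claim follows, since passive branches exist. \hfill$\Box$

\medskip
Call a time {\em clean} if every sector of a passive branch sees the colour of
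that branch and any two passive neighbours have the same colour. A {\em piece}
is a class of branches under the equivalence relation generated by being
neighbours.

\begin{Lemma}\label{clean}
Suppose that $w_{e-1}\neq w_{e+1}$ for some $e$. Then all times are clean.
Moreover each piece has a colour, independent of time, which is the colour of
each of its branches whenever that branch is passive.
\end{Lemma}

{\bf Proof:} We first show that a time $e$ with $w_{e-1}\neq w_{e+1}$ is clean.
A branch that is passive at $e$ is also passive at $e-1$ or at $e+1$. So its
sectors see its colour by Lemma \ref{twice}. Let $B$ and $B'$ be passive
neighbours. If $B'$ is passive at $e+1$, choose by (N) sectors $i$ in $B$ and
$i+1$ in $B'$. Then $u_e(B)=v(i-e)=u_{e+1}(B')=u_e(B')$. If $B'$ is passive at
$e-1$, choose the sectors in the opposite order.

Next we show that if $e$ is clean, so is $e+1$. For $w_e=w_{e+1}$ this follows
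from Lemma \ref{twice}. Let $w_e\neq w_{e+1}$. Every branch is passive at one of
the two times at least, and by Lemma \ref{twice} this gives it a well-defined
colour $u(B)$. We claim that for every long $\beta$
\begin{equation}\label{step}
(-1)^{e+1}\big(u(B^+_\beta)-u(B^-_\beta)\big)\geq0.
\end{equation}
If both sides are passive at $e$, we have equality since $e$ is clean. If both
are passive at $e+1$, this is (\ref{updown}). Otherwise one side $B$ is passive
at $e$ and the other side $B'$ at $e+1$. At one end of $\beta$ there are sectors
$i$ in $B$ and $i+1$ in $B'$. Then $v(i-e)=u(B)$, and (\ref{sees}) at time $e+1$
reads $(-1)^{i-e}(u(B')-u(B))\geq0$. Since $B'$ is the upper side precisely for
odd $i$, this is (\ref{step}).

Let $\delta\to0$ in (\ref{flux}). The lengths of the long saddle connections have
positive limits, so equality holds in (\ref{step}). Thus {\em $u$ is constant on
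each piece.}

Now let sector $i+1$ belong to a branch that is passive at $e+1$, of colour $u$.
The branch of sector $i$ has colour $u$, too. If it is passive at $e$, then
$v(i-e)=u$. If not, it is passive at $e+1$. Of the two prongs seen by these
sectors at time $e+1$, the even one then has colour at most $u$ and the odd one
has colour at least $u$, by (\ref{sees}). By (\ref{zigzag}) both have colour $u$.
So $e+1$ is clean. Since $(w_e)$ is periodic, all times are clean.

It remains to compare the colours of a piece at different changes of $w_e$.
Suppose the piece contains two types. Between two consecutive changes one of its
branches is passive throughout, and it keeps its colour by Lemma \ref{twice}.
Suppose the piece contains only one type. At a time when it is passive, all
prongs of its circles have its colour, and the colours of the prongs do not
depend on time. \hfill$\Box$

\begin{Lemma}\label{alternate}
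At every collision the sequence $(w_e)$ alternates between two distinct types.
\end{Lemma}

{\bf Proof:} Suppose not. As $(w_e)$ is not constant, Lemma \ref{clean} applies.
Both colours occur among the pieces and $G$ is connected. So some saddle
connection in $G$ separates pieces of different colours, and every such saddle
connection is short. By (\ref{flux}) there is one, say $\beta$, with colour $0$
above and colour $1$ below.

For $\vartheta=0$ let $m_0$ be the even sector above $\beta$ and $m_1$ the odd
sector below it, each on its own circle. The prong $m_0$ ends at $q$ and the
prong $m_1$ at $p$. Their colours differ from the colours of their pieces. Since
all times are clean, these prongs are never seen from a passive branch. Hence for
every $e$ the sectors $m_0+e$ and $m_1+e$ belong to branches of type $w_e$.

There is an $e$ with $w_{e+1}\notin\{w_{e-1},w_e\}$. Otherwise an index with
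$w_{e+1}\neq w_{e-1}$ would satisfy $w_{e+1}=w_e$, and the periodic sequence
would be constant from there on. For $k=0,1$ let $B_k$ and $B_k'$ be the branches
of the sectors $m_k+e$ and $m_k+e+1$.

Consider the wall surface with $\vartheta=e\pi$, which lies between the times
$e-1$ and $e$. On it $\beta$ separates $B_0$ from $B_1$, and a long saddle
connection $\beta_k$ separates $B_k$ from $B'_k$. The branch $B'_k$ has type
$w_{e+1}$. So it is passive, of colour $k$, at both times. By Lemma \ref{twice}
its boundary contains only the zero of colour $k$. Hence $\beta_0$ and $\beta_1$
are loops.

Now move $q$ horizontally away from the collision until the next collision
occurs. On the way $\beta$ grows, while $\beta_0$ and $\beta_1$ keep their
lengths. The surfaces $X^\pm$ are only twisted, so the types $w^\pm$ and the
colours of the passive branches do not change. At the new collision $\beta_0$,
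$\beta$ and $\beta_1$ are long. Thus $B'_0$ and $B'_1$ lie in the same piece,
although they are passive of different colours.

By Lemma \ref{clean} the sequence of types at the new collision has period two.
Its values are therefore $w_{e-1}$ and $w_e$. So $B'_0$ is passive at all times
of the new collision, which contradicts Lemma \ref{twice}. \hfill$\Box$

\medskip
{\bf Proof of Prop.~\ref{atmostone}:} Let $\cW$ be the set of wall surfaces that
can be reached from a given one by horizontal motions of the zeros and by
rotations through $\pm\pi$ at collisions. All of them have the same dual graph,
widths and heights. By Lemma \ref{alternate} the types $w^+$ and $w^-$ are
constant on $\cW$ and distinct.

For a fixed small $\varepsilon$ put $\cW^\pm=\{X^\pm:X\in\cW\}$. The maps
$X\mapsto X^\pm$ are injective and preserve the coordinates $x_{q'}$. So $\cW^+$
and $\cW^-$ have the same $(n-1)$-dimensional volume.

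By Lemma \ref{cycles} the horizontal motions of the zeros of a stable surface
sweep out a compact torus. Consider the torus through a point of $\cW^+$. On it,
$q$ can be moved back by $-i\varepsilon$ unless a new cylinder contains a
vertical saddle connection. This excludes finitely many parallel subtori of
codimension one. Crossing one of them corresponds to a rotation through $\pm\pi$
at a collision. Hence, up to a null set, $\cW^+$ is a union of whole tori. There
are finitely many of them, because $\cL$ has finitely many cells and the heights
take finitely many values on $\cW^+$. The same applies to $\cW^-$.

The period lattice of such a torus is commensurable with the lattice given by
$\partial_jR\in c_j\ZZ$ for the edges $j$ of a spanning tree of the dual graph.
So its volume is a rational multiple of the product of the widths along the tree.
We may take a fixed spanning tree of the dual graph of the wall surfaces, with
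product of widths $P$, and add one new cylinder. It follows that the volume of
$\cW^\pm$ is a positive element of $P\cdot w^\pm$. The two volumes are equal, so
$w^+=w^-$. This is a contradiction. \hfill$\Box$

\end{document}
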